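\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\ov}{\overline}

\begin{document}
\title[The noncommutative Fej\'er-Riesz theorem]{A Gram-Schmidt proof of the
noncommutative Fej\'er-Riesz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savchuk and Schm\"udgen proved that every nonnegative operator in the
$*$-algebra generated by the unilateral shift equals $Y^*Y$ for a
lower-triangular $Y$ in the same algebra. We obtain $Y$ by orthogonalizing one
sequence of vectors in reverse order. The proof needs only square roots and
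orthogonal projections. It does not use the classical Fej\'er-Riesz theorem,
which comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $p(z)=\sum_{k=-n}^n a_kz^k$ be nonnegative on the unit circle $\dT$. By the
Fej\'er-Riesz theorem, $p=|q|^2$ on $\dT$ for a polynomial $q$ of degree at most
$n$. Savchuk and Schm\"udgen \cite{ss} found a counterpart in which the unitary
variable $z$ becomes an isometry. It concerns the unital $*$-algebra
$$\cA=\dC\langle s,s^*\ |\ s^*s=1\rangle$$
and its $*$-representation $\pi_0$ on $l^2(\dN_0)$, where $\pi_0(s)=S$ is the
shift $Se_j=e_{j+1}$ of the standard basis. Every word in $s,s^*$ reduces to a
monomial $s^ks^{*l}$, so $\cA$ is the union of the spaces
$$\cA_n=\mathrm{span}\{s^ks^{*l}:0\leq k,l\leq n\},\qquad n\in\dN_0.$$
This note gives a short and self-contained proof of their result.

\begin{thm}[Savchuk and Schm\"udgen]\label{main}
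Let $x=x^*\in\cA$. Then these three conditions are equivalent:
\begin{itemize}
\item[(i)] There is a $y\in\cA$ with $x=y^*y$.
\item[(ii)] Every Hilbert space $*$-representation $\pi$ of $\cA$ satisfies
$\pi(x)\geq0$.
\item[(iii)] $\pi_0(x)\geq 0$.
\end{itemize}
In that case there is a $y$ as in {\rm(i)} for which $\pi_0(y)$ has a
lower-triangular matrix. If $x\in\cA_n$, this $y$ can be taken in $\cA_n$.
\end{thm}

Clearly (i) implies (ii) and (ii) implies (iii). In Section 2 we assume (iii) and
construct $y$.

The proof in \cite{ss}, which is the only earlier one known to us, cuts
$X=\pi_0(x)$ into a finite corner and a Toeplitz tail. The tail is factored by
the classical theorem, with a factor that has no zeros in the open disc and
therefore has dense range. A Schur complement inequality and a finite Cholesky
decomposition then complete the factorization. The case of a zero tail is treated
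separately.

Here none of these steps is needed. We orthogonalize each column $v_i$ of
$X^{1/2}$ against all \emph{later} columns, call the normalized result $u_i$, and
check that $(\ip{v_j}{u_i})$ is the matrix of the required factor. The device is
borrowed from Wold's decomposition in prediction theory, and it is closely related
to Rosenblum's proof of the operator Fej\'er-Riesz theorem; see Remark 1 in
Section 3.

Inner products are linear in the first variable. Matrices are indexed by
$\dN_0\times\dN_0$, and the matrix of an operator $X$ has the entries
$x_{ij}=\ip{Xe_j}{e_i}$. An entry with a negative index is read as zero.

\section{Proof of the Main Implication}

We first describe the matrices that come from $\cA_n$.

\begin{lemma}\label{matrices}
The representation $\pi_0$ is faithful. A complex matrix $(x_{ij})$ is the matrix
of an operator in $\pi_0(\cA_n)$ if and only if
\begin{equation}\label{diag}
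x_{ij}=x_{i-1,j-1}\quad\text{whenever}\quad\max(i,j)>n.
\end{equation}
In this case $x_{ij}=0$ for $|i-j|>n$.
\end{lemma}

\begin{proof}
The matrix of $S^kS^{*l}$ has ones at the places $(k+m,l+m)$, $m\geq0$, and zeros
elsewhere. Hence $(x_{ij})$ is the matrix of a finite sum
$\sum c_{kl}S^kS^{*l}$ if and only if
$$x_{ij}=\sum_{m\geq0}c_{i-m,j-m},\quad\text{or equivalently}\quad
c_{ij}=x_{ij}-x_{i-1,j-1},$$
for all $i,j\geq0$. The second formula gives faithfulness and the criterion
\eqref{diag}. The first gives the last assertion.
\end{proof}

Now let $x\in\cA_n$ and suppose that $X=\pi_0(x)\geq0$. Put $v_j=X^{1/2}e_j$ for
$j\geq0$ and $v_{-1}=0$, so that $x_{ij}=\ip{v_j}{v_i}$. For $i\geq0$ let $\cM_i$
be the closed linear span of $v_i,v_{i+1},\dots$, and let $w_i$ be the component
of $v_i$ orthogonal to $\cM_{i+1}$. Set $u_i=w_i/\|w_i\|$, or $u_i=0$ if $w_i=0$.
Then we have the orthogonal decompositions
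\begin{equation}\label{split}
\cM_i=\dC u_i\oplus\cM_{i+1}.
\end{equation}
We define
$$y_{ij}=\ip{v_j}{u_i}$$
and verify three properties of this matrix.

\medskip
(a) \emph{It is lower-triangular.} If $j>i$, then $v_j$ lies in $\cM_{i+1}$, which
is orthogonal to $u_i$.

\medskip
(b) \emph{It is the matrix of $Y=\pi_0(y)$ for some $y\in\cA_n$.} By
\eqref{diag},
\begin{equation}\label{gram}
\ip{v_j}{v_k}=\ip{v_{j-1}}{v_{k-1}}\qquad(j\geq0,\ k>n).
\end{equation}
In particular, the sequences $(v_k)_{k>n}$ and $(v_{k-1})_{k>n}$ have the same
Gram matrix, so $Tv_k=v_{k-1}$, $k>n$, defines a unitary operator
$T:\cM_{n+1}\to\cM_n$. Passing to linear combinations and limits in \eqref{gram},
we get
\begin{equation}\label{shift}
\ip{v_j}{w}=\ip{v_{j-1}}{Tw}\qquad(j\geq0,\ w\in\cM_{n+1}).
\end{equation}
Let $i>n$. The unitary $T$ maps $v_i$ to $v_{i-1}$ and $\cM_{i+1}$ onto $\cM_i$,
so it maps $w_i$ to $w_{i-1}$ and $u_i$ to $u_{i-1}$. Thus \eqref{shift} with
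$w=u_i$ reads $y_{ij}=y_{i-1,j-1}$. For $i\leq n<j$ both sides of this equation
vanish by (a). Hence $(y_{ij})$ satisfies \eqref{diag}, and Lemma \ref{matrices}
applies.

\medskip
(c) \emph{We have $X=Y^*Y$.} By \eqref{split},
$$v_j\in\cM_j=\dC u_j\oplus\dots\oplus\dC u_{j+n}\oplus\cM_{j+n+1}.$$
The vector $v_j$ is orthogonal to the last summand, because
$\ip{v_j}{v_k}=x_{kj}=0$ for $k>j+n$. Therefore $v_j=\sum_i y_{ij}u_i$, where
$y_{ij}=0$ unless $j\leq i\leq j+n$. Taking the inner product with any $v_k$ gives
$$x_{kj}=\sum_i\ov{y_{ik}}\,y_{ij}=\ip{Ye_j}{Ye_k}.$$

As $\pi_0$ is faithful, (c) means that $x=y^*y$. Together with (a) and (b), this
proves Theorem \ref{main}.\qed

\section{Concluding Remarks}

1. The tools of Section 2 are old. If the index is read as time running backwards,
the $w_i$ are the innovations of the sequence $(v_i)$ in the sense of Wold
\cite{w}; for nonstationary sequences see Cram\'er \cite{c}. Step (c) is the usual
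argument that a stationary process with no correlations beyond lag $n$ is a moving
average \cite[Proposition 3.2.1]{bd}. For Toeplitz operators $X$, the isometry
$v_k\mapsto v_{k+1}$ is the basis of Rosenblum's proof \cite{r}, which follows a
method of Lowdenslager; see \cite[Section 2]{dr}. It is also known that a
nonnegative band matrix has some lower-triangular factor, and Paulsen and
Woerdeman \cite{pw} prove this for all nonnegative operators with finitely many
nonzero entries in each column. That statement does not place the factor in
$\pi_0(\cA)$.

What we add is the observation that these tools prove Theorem \ref{main} directly.
Once the algebra is described by \eqref{diag}, it is enough to have the isometry
on the tail $\cM_{n+1}$, since \eqref{shift} holds for \emph{all} $j\geq 0$. This
is why the corner of $X$ needs no separate treatment.

\medskip
2. The order of orthogonalization matters. It was pointed out in \cite{ss} that
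the ordinary Cholesky algorithm can lead out of $\pi_0(\cA)$. That algorithm
orthogonalizes $v_i$ against $v_0,\dots,v_{i-1}$, a family that grows with $i$. In
contrast, the tails $(v_i,v_{i+1},\dots)$, $i\geq n$, are all congruent. For
$x=2+s+s^*$, for instance, the leading minor of order $m$ equals $m+1$. So the
forward order gives the diagonal entries $\sqrt{(i+2)/(i+1)}$, which violate
\eqref{diag} for every $n$.

\medskip
3. The construction contains the classical theorem, including the location of the
zeros. Let $p(z)=\sum_{k=-n}^na_kz^k$ be nonnegative on $\dT$ and not identically
zero, and put $x=a_0+\sum_{k=1}^n(a_ks^k+a_{-k}s^{*k})$. Then $X\geq0$, since
$\ip{X\varphi}{\varphi}$ is the mean of $p(z)|\sum_j\varphi_jz^j|^2$ over $\dT$.
Here $x_{ij}=a_{i-j}$ for $i,j\geq0$, so $T$ is defined on all of $\cM_1$ and
$$y_{ij}=\ip{Tv_j}{Tu_i}=y_{i-1,j-1}\qquad(i,j\geq1).$$
Hence $y=q(s)$ with $q(z)=\sum_{k=0}^ny_{k0}z^k$. The one-dimensional
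$*$-representations $s\mapsto z\in\dT$ turn $x=y^*y$ into $p=|q|^2$.

The $u_i$ have equal norms and are not all zero, so they are orthonormal and
$q(0)=\|w_0\|>0$. For $|\lambda|<1$ the vector $w=\sum_i\ov{\lambda}^{\,i}u_i$ is
a nonzero element of $\cM_0$. Thus $\ip{v_j}{w}=\lambda^jq(\lambda)$ cannot vanish
for all $j\geq0$, and $q(\lambda)\neq0$.

\medskip
4. The operator version in \cite[Section 3]{ss} is derived there from Rosenblum's
theorem. Our argument proves it without that result.

{\it Let $\cH$ be a Hilbert space and $\cK=\cH\oplus\cH\oplus\cdots$. If $X\geq0$
is a bounded operator on $\cK$ whose block matrix satisfies \eqref{diag}, then
$X=Y^*Y$ for a bounded operator $Y$ on $\cK$ whose block matrix is
lower-triangular and satisfies \eqref{diag}.}

The block matrices that satisfy \eqref{diag} for some $n$ are the banded block
Toeplitz matrices with finitely many entries changed, which is the class
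considered in \cite{ss}. By the computation in Lemma \ref{matrices} they are
finite sums $\sum c_{kl}\otimes S^kS^{*l}$, so they are bounded.

For the proof, let $v_j:\cH\to\cK$ be the restriction of $X^{1/2}$ to the $j$-th
summand, so that $x_{ij}=v_i^*v_j$. Let $\cM_i$ be the closed span of the ranges
of $v_i,v_{i+1},\dots$, and let $Q_i$ be the projection onto
$\cM_i\ominus\cM_{i+1}$. The range of $w_i=Q_iv_i$ is dense in this space, so the
polar decomposition $w_i=u_i|w_i|$ satisfies $u_iu_i^*=Q_i$. Put
$y_{ij}=u_i^*v_j$. Step (a) is unchanged. In (b) we again have a unitary $T$ with
$Tv_k=v_{k-1}$ for $k>n$, and \eqref{shift} becomes $v_j^*=v_{j-1}^*T$ on
$\cM_{n+1}$. For $i>n$ we have $Tw_i=w_{i-1}$, hence $Tu_i=u_{i-1}$ by the
uniqueness of the polar decomposition, and so $y_{ij}=y_{i-1,j-1}$. In (c) we get
the finite sum $v_j=\sum_iQ_iv_j=\sum_iu_iy_{ij}$. Multiplying by $v_k^*$ gives
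$x_{kj}=\sum_iy_{ik}^*y_{ij}$, that is, $X=Y^*Y$.

\end{document}
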